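\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Optimal Speed of Privacy-Aware Sequential Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that collects sensitive feedback in sequence must decide how each report is randomized. For Gaussian signals, Liu and Rahimian showed that metric differential privacy can raise the growth of the public log-likelihood ratio from $\sqrt{\log n}$ to $\log n$, or to any power of $n$ below $1/3$. We determine the optimal rates. Suppose first that each binary report is a fixed randomized function of the agent's posterior, as in all their Gaussian protocols. Then a nondecreasing rate $f(n)$ can be attained if and only if $\sum_n(f(n)/n)^{3/2}<\infty$, and the least expected time to reach a belief threshold $B$ is asymptotic to $\sigma^4B^3/(2\pi^2)$. General private protocols are much faster. At every privacy budget, every sublinear rate is compatible with asymptotically correct reports, a linear rate is not, and the least expected stopping time is $B/I+O(1)$. We also find the exact trade-off between evidence and mistakes: the platform can gain $J$ units of log-likelihood per incorrect report and no more, and the best error probability of the $n$th report is $(1+o(1))/(Jn)$. The constants $I$ and $J$ are explicit one-dimensional maxima.

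\medskip\noindent\textbf{Keywords:} sequential learning, metric differential privacy, learning rates, stopping times
\end{abstract}

\section{Introduction}

People who evaluate a product or a workplace tool often read earlier evaluations before giving their own. Once the record favors one answer, a new recommendation mostly repeats it and reveals little about its author's experience. Evidence therefore accumulates slowly, even when every participant is rational.

When that experience is sensitive, the platform may randomize recommendations before publishing them. \citet{LR} found that such randomization can accelerate learning. They formulated the choice of a private reporting protocol as an optimization problem and evaluated several candidates, but did not determine the optimum. This leaves a basic question: how fast can a privacy-preserving platform learn, and how many incorrect reports must it accept in order to do so?

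We answer this question in their Gaussian model. The answer depends on what the randomization is allowed to see. If it sees only the agent's posterior, there is a barrier just below $n^{1/3}$, which we locate exactly. If it may also use the public record directly, the barrier disappears, and the speed is governed by the number of incorrect reports.

\subsection{Main related work}

Herding was introduced by \citet{Ban} and \citet{BHW}, and \citet{SS} showed that unbounded signals lead to complete learning. With Gaussian signals, the public log-likelihood ratio $\ell_n$ has order $\sqrt{\log n}$ \citep{HMT}, and the expected number of mistakes is infinite \citep{RV}. \citet{HMT} obtain arbitrary sublinear rates by changing the signal distribution, which we keep fixed. A cube-root law also appears in \citet{Viv}, for the precision of beliefs about a continuous state.

The closest work is \citet{LR}. Their smooth randomized response gives $\ell_n\sim\frac{2}{\eps\sigma^2}\log n$ under a common budget $\eps$, and $\ell_n\sim(32n/\sigma^6)^{1/4}$ under budgets uniform on $[0,1]$. For a general distribution of budgets they prove the bounds $\Omega(\log n)$ and $O(\sqrt n)$. Their fastest protocols use polynomially decaying flip probabilities. These give the rate $n^{1/(3+\alpha)}$ and an expected stopping time of order $B^{3+\alpha}$, for any $\alpha\in(0,\eps]$. We know of no later improvement in this model.

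For binary signals without privacy, \citet{PRSS} let agents reveal their signals with prescribed probabilities, and find the optimal error rate $1/n$ with its constant. Theorem~\ref{thm:tradeoff} is a counterpart in which the optimization runs over all history-dependent private protocols.

Several of our tools have precedents. Monotonicity of belief updating under log-concavity appears in \citet{SST}. \citet{BHJ} bound the movement of beliefs by a multiple of the mistake probability in a model with disclosure and transfers, and our logarithmic lower bound uses the change of measure of \citet{LaiR}. Lemma~\ref{lem:extremal} adapts the single-crossing argument of \citet{AS} and is related to the optimality of Laplace noise \citep{FMM}. The protocol in Theorem~\ref{thm:linear} follows the design principle of \citet{Che}.

\subsection{Main contribution}

We first study \emph{posterior-based} protocols, a class containing all the Gaussian mechanisms of \citet{LR}. Theorem~\ref{thm:G} gives the exact learning rate for every bounded distribution of positive privacy budgets. Theorem~\ref{thm:test} characterizes the attainable rates by a series test. In particular, it replaces the bound $O(\sqrt n)$ by $o(n^{1/3})$ and closes the remaining gap. Theorem~\ref{thm:cubic} gives the optimal stopping time with its constant. The two impossibility results assume no privacy, symmetry, monotonicity, or continuity of the reporting rule.

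We then optimize over all private protocols. Theorems~\ref{thm:sublinear}--\ref{thm:linear} determine the best learning rate, error probability, and stopping time. Table~\ref{tab:summary} compares the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Metric} & \textbf{\citet{LR}} & \textbf{This paper}\\
\hline
\multicolumn{3}{|c|}{\textbf{Posterior-based protocols}}\\
\hline
Rate for budget distribution $G$ & $\Omega(\log n)$ and $O(\sqrt n)$ & $\sim F_G^{-1}(n)$\\
Attainable rates $f$ & $n^{1/(3+\alpha)}$ & iff $\sum_n(f(n)/n)^{3/2}<\infty$\\
Expected stopping time & $\Theta(B^{3+\alpha})$ & optimum $\sim\sigma^4B^3/(2\pi^2)$\\
\hline
\multicolumn{3}{|c|}{\textbf{All private protocols with asymptotic learning}}\\
\hline
Attainable rates $f$ & $n^{1/(3+\alpha)}$ & iff $f(n)=o(n)$\\
Expected stopping time & $\Theta(B^{3+\alpha})$ & optimum $B/I+O(1)$\\
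Error probability of report $n$ & $o(1)$ & optimum $(1+o(1))/(Jn)$\\
\hline
\end{tabular}
\caption{Earlier guarantees and optimal values. The function $F_G$ is defined in \eqref{eq:FG}, and the constants $I,J$ in \eqref{eq:IJ}.}
\label{tab:summary}
\end{table}

Section~\ref{sec:model} sets out the model. Sections~\ref{sec:posterior} and~\ref{sec:general} treat the two classes of protocols, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{A Model of Private Sequential Reporting}\label{sec:model}

We use the continuous-signal model of \citet{LR}. The state $\theta$ is uniform on $\{-1,+1\}$. Given $\theta$, the signals $s_1,s_2,\ldots$ are independent with law $\mathcal N(\theta,\sigma^2)$, and agent $n$ releases a report $x_n\in\{-1,+1\}$. We write $\Pp_\pm,\E_\pm$ for conditioning on $\theta=\pm1$, and $\Pp,\E$ for the prior mixture.

A \emph{protocol} assigns to each history of reports a measurable kernel $Q:\R\to[0,1]$. The next agent reports $-1$ with probability $Q(s)$ when her signal is $s$.

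\begin{definition}[Metric Differential Privacy; \citealp{CABP}]
A protocol is \emph{$\eps$-private} if each of its kernels satisfies, for all $s,s'\in\R$,
\[
Q(s)\le e^{\eps|s-s'|}Q(s'),\qquad 1-Q(s)\le e^{\eps|s-s'|}(1-Q(s')).
\]
\end{definition}

The public belief, the error probability, and the belief-threshold stopping time are
\[
\ell_n=\log\frac{\Pp_+(x_1,\ldots,x_n)}{\Pp_-(x_1,\ldots,x_n)},\qquad
p_n=\Pp(x_n\ne\theta),\qquad
\tau_B=\inf\{n:|\ell_n|\ge B\},
\]
with $\ell_0=0$. \emph{Asymptotic learning} means that $p_n\to0$. A protocol \emph{attains} a positive rate $f$ if $\liminf_n\theta\ell_n/f(n)>0$ almost surely.

The platform in \citet{LR} maximizes
\begin{equation}\label{eq:objective}
\Pp(\sgn\ell_{\tau_B}=\theta)-c\,\E[\tau_B]/\eta(\eps),
\end{equation}
where $c$ is a delay cost and $\eta(\eps)$ is the participation probability. If $\tau_B$ is almost surely finite, the first term lies in $[1-e^{-B},1]$. For a given budget and large $B$, the problem is therefore to minimize $\E[\tau_B]$.

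Put $m=2/\sigma^2$. An agent with signal $s$ who faces public belief $l$ has posterior log-likelihood ratio $y=l+ms$, and her recommendation is $\sgn y$. We set $\sgn0=+1$.

\begin{definition}[Posterior-Based Protocol]
A protocol is \emph{posterior-based} if there is one measurable function $\kappa:\R\to[0,1]$ such that its kernel at public belief $l$ is always $Q(s)=\kappa(l+ms)$.
\end{definition}

A \emph{flip function} is a nonincreasing map $\psi:[0,\infty)\to[0,1/2]$ with $\psi(0)=1/2$. It defines the posterior-based protocol that reverses the recommendation with probability $\psi(d)$, where $d=|y|/m$ is the distance from the signal to the decision threshold. If $\log\psi$ is $\eps$-Lipschitz, then $|Q'|\le\eps\min\{Q,1-Q\}$ almost everywhere, so the protocol is $\eps$-private.

\emph{Smooth randomized response} is the case $\psi(d)=\frac12e^{-\eps d}$. In its \emph{personalized} version, the budgets are unobserved independent draws from a distribution $G$. This is equivalent to the flip function $\frac12L_G$, where
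\[
L_G(d)=\int e^{-\eps d}\,dG(\eps).
\]

\section{Learning Efficiency with Posterior-Based Protocols}\label{sec:posterior}

\subsection{Main Results for Learning Rates}

We begin with personalized privacy. Define
\begin{equation}\label{eq:FG}
F_G(B)=\int_0^B\frac{L_G(l/m)}{L_G'(l/m)^2}\,dl .
\end{equation}

\begin{theorem}[Learning Rate for Every Distribution of Budgets]\label{thm:G}
Let $G$ be any probability distribution on $(0,\bar\eps]$, where $\bar\eps<\infty$. Under personalized smooth randomized response, asymptotic learning occurs and
\[
\theta\ell_n\sim F_G^{-1}(n)\qquad\text{a.s.}
\]
\end{theorem}

A point mass at $\eps$ gives $F_G^{-1}(n)\sim\frac{2}{\eps\sigma^2}\log n$, and the uniform distribution on $(0,1]$ gives $F_G(B)\sim\sigma^6B^4/32$. The two main rate theorems of \citet{LR} are thus special cases of one formula. The next theorem shows how far the choice of $G$ can go, and that no other posterior-based rule goes further.

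\begin{theorem}[Series Test for Attainable Rates]\label{thm:test}
\leavevmode
\begin{enumerate}
\item[(a)] Every posterior-based protocol, private or not, satisfies
\[
\sum_{n\ge1}\Big(\frac1n\max_{k\le n}|\ell_k|\Big)^{3/2}<\infty\qquad\text{a.s.}
\]
In particular, $\ell_n=o(n^{1/3})$ almost surely.
\item[(b)] Let $\eps>0$, and let $f$ be positive and nondecreasing with $\sum_n(f(n)/n)^{3/2}<\infty$. There is a distribution $G$ on $(0,\eps]$ for which personalized smooth randomized response has asymptotic learning and $\theta\ell_n/f(n)\to\infty$ almost surely.
\end{enumerate}
Hence a nondecreasing rate $f$ is attained by an $\eps$-private posterior-based protocol if and only if $\sum_n(f(n)/n)^{3/2}<\infty$.
\end{theorem}

For example, $n^{1/3}(\log n)^{-a}$ is attainable exactly when $a>2/3$. Part (a) also applies outside privacy. It covers logit errors, and agents with i.i.d.\ private tastes as in \citet{GPR}, whenever actions are binary and signals are Gaussian.

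The barrier has a simple source. Let $q(y)$ be the probability of a negative report when the agent's posterior log-likelihood ratio has mean $y$, and put $\varphi=\arcsin\sqrt q$. A report at belief $l$ carries about $2g(l)^2$ units of information, where $g(l)=\varphi(l-m)-\varphi(l+m)$. The belief cannot cross a zero of $g$, so unbounded learning requires $g$ to keep one sign. Because $\varphi$ is bounded, $|g|$ then has a finite integral, which must be spread over all belief levels.

\subsection{Optimal Stopping in the High-Threshold Regime}

Theorem~\ref{thm:test} implies that $\tau_B/B^3\to\infty$ for every fixed posterior-based protocol. A platform that knows $B$ can do better by spreading $g$ evenly over $[-B,B]$.

\begin{theorem}[Optimal Stopping Time for Posterior-Based Protocols]\label{thm:cubic}
As $B\to\infty$,
\[
\inf_\kappa\E[\tau_B]\sim\frac{\sigma^4}{2\pi^2}B^3,
\]
where the infimum is over all posterior-based protocols. For any budgets with $B\eps_B\to\infty$, this asymptotic value is achieved by $\eps_B$-private flip functions with asymptotic learning.
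\end{theorem}

The flip functions we use approximate $\psi(d)=\sin^2\big(\frac\pi4(1-md/B)\big)$ and have an exponential tail. Within this class, privacy costs nothing to first order. If $\eta(\eps)\to1$ as $\eps\to0$, the choice $\eps_B=B^{-1/2}$ also removes the participation loss in \eqref{eq:objective}.

\section{Learning Efficiency with General Private Protocols}\label{sec:general}

We now fix $\eps\in(0,\infty)$ and allow every $\eps$-private protocol, as the design problem of \citet{LR} does.

\begin{theorem}[Optimal Learning Rate under Metric Privacy]\label{thm:sublinear}
\leavevmode
\begin{enumerate}
\item[(a)] Every $\eps$-private protocol with asymptotic learning has $\E|\ell_n|=o(n)$.
\item[(b)] For every positive $f$ with $f(n)=o(n)$, some $\eps$-private protocol has asymptotic learning and $\theta\ell_n/f(n)\to\infty$ almost surely. It applies to each agent's recommendation a flip function that depends on the date and the public belief.
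\end{enumerate}
\end{theorem}

By Fatou's lemma, the rates attainable with asymptotic learning are therefore exactly the sublinear ones. Faster rates require more incorrect reports, and we next compute how many.

Let $H$ be the distribution function of the Laplace density $\frac\eps2e^{-\eps|x|}$. The kernel $Q_t(s)=H(t-s)$ is smooth randomized response with its threshold moved to $t$. Put $u_t=\E_+Q_t(s)$ and $v_t=\E_-Q_t(s)$, and let $\kl(u,v)=u\log\frac uv+(1-u)\log\frac{1-u}{1-v}$. Define
\begin{equation}\label{eq:IJ}
I=\max_{t\in\R}\kl(u_t,v_t),\qquad J=\max_{t\in\R}\frac{\kl(u_t,v_t)}{u_t}.
\end{equation}
These constants depend only on $\eps$ and $\sigma$. Lemma~\ref{lem:extremal} shows that both maxima exist.

\begin{theorem}[Exact Trade-off between Evidence and Incorrect Reports]\label{thm:tradeoff}
\leavevmode
\begin{enumerate}
\item[(a)] Every $\eps$-private protocol satisfies
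\[
\E|\ell_n|\le J\sum_{k\le n}p_k+2
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac1{\log n}\sum_{k\le n}p_k\ge\frac1J .
\]
\item[(b)] Let $1=r_1\ge r_2\ge\cdots$ tend to zero, with $nr_n$ nondecreasing. Some $\eps$-private protocol satisfies
\[
\theta\ell_n\sim\sum_{k\le n}r_k\quad\text{a.s.}
\qquad\text{and}\qquad
p_n\le(1+o(1))\frac{r_n}{J}.
\]
\end{enumerate}
In particular, the minimum of $\limsup_n np_n$ over all $\eps$-private protocols is $1/J$.
\end{theorem}

The last assertion follows by taking $r_n=1/n$. Taking $r_n=n^{a-1}$ with $0<a<1$ gives $\theta\ell_n\sim n^a/a$ with $(1+o(1))n^a/(aJ)$ expected mistakes. By part (a) and Fatou's lemma, no protocol with this learning rate makes asymptotically fewer.

The protocol in (b) is more directive than the one in Theorem~\ref{thm:sublinear}. Most reports repeat the public consensus, and information is gathered in short bursts at random times. The timing is generated by the reports themselves, so no public randomization device is needed.

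\begin{theorem}[Optimal Stopping Time under Metric Privacy]\label{thm:linear}
As $B\to\infty$, the infimum of $\E[\tau_B]$ over all $\eps$-private protocols is $B/I+O(1)$. The same holds if asymptotic learning is required.
\end{theorem}

For each budget with $\eta(\eps)>0$, the optimal value of \eqref{eq:objective} is thus $-cB/(\eta(\eps)I)+O(1)$. At high thresholds, budgets are ranked by the product $\eta(\eps)I$.

\section{Conclusions}\label{sec:conclusion}

Randomizing a recommendation according to the agent's posterior accelerates Gaussian social learning, but only up to the limit set by $\sum_n(f(n)/n)^{3/2}<\infty$. This limit comes from the form of the reporting rule and is the same at every privacy level. A protocol that also uses the public record can attain any sublinear rate, and it reduces the stopping time from cubic to linear in $B$. The privacy budget then enters through the constants $I$ and $J$.

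Our results concern binary reports and Gaussian signals, and they assume that the platform can commit to its reporting interface. Larger report alphabets, other signal families, and agents who manipulate their inputs are left for future work.

\appendix

\section{Preliminary Facts}\label{app:prelim}

\emph{Reflection} negates all histories and replaces each kernel $Q(s)$ by $1-Q(-s)$. It exchanges the two states, and it preserves both privacy and the posterior-based property. The protocols we construct are invariant under reflection up to tie-breaking, which plays no role. We therefore work under $\Pp_+$ unless stated otherwise. The letters $c,C$ denote positive constants that may change from line to line.

For the kernel in use, put $u=\E_+Q(s)$ and $v=\E_-Q(s)$. If $u\in\{0,1\}$, then $v=u$ and the belief does not move. Otherwise the increment $\Delta$ of the belief is
\[
D_-=\log\frac uv\quad\text{after }-1,\qquad D_+=\log\frac{1-u}{1-v}\quad\text{after }+1 .
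\]
Its conditional mean is
\begin{equation}\label{eq:kl}
h=\kl(u,v)=\int_u^v\frac{x-u}{x(1-x)}\,dx\ \ge\ 2(v-u)^2 .
\end{equation}
The process $e^{-\ell_n}$ is a nonnegative martingale. Hence $\ell_n$ converges almost surely in $(-\infty,\infty]$, and
\begin{equation}\label{eq:ville}
\Pp_+\big(\inf_n\ell_n\le-x\big)\le e^{-x}.
\end{equation}
The two signal laws differ by a shift of $2$, so an $\eps$-private kernel has $|\Delta|\le2\eps$.

The next lemma is essentially the accumulated-drift lemma of \citet{LR}. Let $A_n$ be the sum of the conditional means $h$ of the first $n$ increments.

\begin{lemma}\label{lem:drift}
Under an $\eps$-private protocol, almost surely $\ell_n\to\infty$ if and only if $A_n\to\infty$, and in that case $\ell_n\sim A_n$.
\end{lemma}

\begin{proof}
We have $e^{-\Delta}-1+\Delta\ge\frac12e^{-2\eps}\Delta^2$, and $e^{-\Delta}$ has conditional mean one. So the martingale $\ell_n-A_n$ has predictable quadratic variation at most $2e^{2\eps}A_n$. It converges when $A_n$ is bounded. When $A_n\to\infty$, it is $o(A_n)$ by the martingale strong law.
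\end{proof}

Finally, consider a strictly decreasing flip function with limit zero. Its kernels are strictly decreasing, so $u<v$ at every belief. By continuity, the increments are bounded away from zero near any finite belief. Thus $\ell_n\to\infty$ from any starting point. Since $u\to0$ as the belief tends to infinity, asymptotic learning follows by bounded convergence.

\section{Proof of Theorem \ref{thm:G}: Learning Rate for Every Distribution of Budgets}

By Appendix~\ref{app:prelim}, asymptotic learning occurs and $\ell_n\sim A_n\to\infty$. Write $L=L_G$, $F=F_G$, and $z=l/m$.

At belief $l$, the kernel equals $\frac12\int e^{-\eps(s+z)}dG(\eps)$ for $s\ge-z$. For $s<-z$, both the kernel and this expression are at most $e^{\bar\eps|s+z|}$. Gaussian tail bounds therefore give, as $z\to\infty$,
\[
u=\tfrac12\int e^{-\eps+\eps^2\sigma^2/2}e^{-\eps z}dG+O(e^{-cz^2}),\qquad
v=\tfrac12\int e^{\eps+\eps^2\sigma^2/2}e^{-\eps z}dG+O(e^{-cz^2}).
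\]
The errors are negligible because $L(z)$ and $|L'(z)|$ are at least $ce^{-\bar\eps z}$.

Let $\eps_0\ge0$ be the infimum of the support of $G$. The probability measures proportional to $e^{-\eps z}dG$ and to $\eps e^{-\eps z}dG$ both converge weakly to the point mass at $\eps_0$. There are two cases.
\begin{itemize}
\item If $\eps_0=0$, then $u\sim v\sim L(z)/2\to0$. Also $v-u\sim|L'(z)|$, since $\sinh\eps\sim\eps$ at zero. By \eqref{eq:kl}, $h\sim L'(z)^2/L(z)$.
\item If $\eps_0>0$, then $v/u\to e^{2\eps_0}$ and $h\sim u(e^{2\eps_0}-1-2\eps_0)$. Moreover, $u/L(z)$ and $|L'(z)|/L(z)$ have positive finite limits.
\end{itemize}
In both cases $h(l)\sim\gamma/F'(l)$ for a constant $\gamma>0$, and $\gamma=1$ when $\eps_0=0$.

Cauchy--Schwarz gives $|L'|/L\le L''/|L'|\le\bar\eps$. Hence $\log F'$ is increasing and Lipschitz. Fix $\delta\in(0,1)$ and let $b=1\pm\delta$. Since $A_{n+1}-A_n=h(\ell_n)\to0$,
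\[
F(bA_{n+1})-F(bA_n)\sim b\gamma\,\frac{F'(bA_n)}{F'(\ell_n)} .
\]
The last ratio is eventually at least one for $b=1+\delta$, and at most one for $b=1-\delta$. Summing gives
\[
F((1-\delta)A_n)\le\gamma n\le F((1+\delta)A_n)
\]
for all large $n$. Thus $\ell_n\sim A_n\sim F^{-1}(\gamma n)$. If $\eps_0>0$, then $\log F(B)\sim\eps_0B/m$, so $F^{-1}(\gamma n)\sim F^{-1}(n)$. \qed

\section{Proof of Theorem \ref{thm:test}: Series Test for Attainable Rates}\label{app:test}

If $\kappa=0$ almost everywhere or $\kappa=1$ almost everywhere, the belief never moves, so we exclude these cases. With $X\sim\mathcal N(0,2m)$, put
\[
q(y)=\E\kappa(y+X)\in(0,1),\qquad\varphi=\arcsin\sqrt q,\qquad g(l)=\varphi(l-m)-\varphi(l+m).
\]
At belief $l$ we have $u(l)=q(l+m)$ and $v(l)=q(l-m)$. We first prove three lemmas.

\begin{lemma}[Uninformative Beliefs Cannot Be Crossed]\label{lem:cross}
Both $(\log q)''$ and $(\log(1-q))''$ exceed $-1/(2m)$, and $D_\pm'(l)>-1$ for all $l$. If $u(l^*)=v(l^*)$, then $\ell_n-l^*$ is always positive, always negative, or always zero.
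\end{lemma}

\begin{proof}
The function $e^{y^2/(4m)}q(y)$ is a constant multiple of $\int e^{xy/(2m)}\kappa(x)e^{-x^2/(4m)}dx$, so it is strictly log-convex. The same holds with $1-q$ in place of $q$. Integrating the resulting bounds over $[l-m,l+m]$ gives $D_\pm'>-1$. Both update maps $l\mapsto l+D_\pm(l)$ are therefore strictly increasing, and both fix $l^*$.
\end{proof}

The next lemma divides the drift among the belief levels that a step can cross. Put
\[
V_a(l)=\min\{1,e^{a-l}\},\qquad\Lambda_a(l)=V_a(l)-\E_+[V_a(\ell_{n+1})\mid\ell_n=l].
\]

\begin{lemma}[Occupation Bound]\label{lem:occ}
We have $\Lambda_a(l)\ge0$, with equality unless $a$ lies strictly between $l+D_-(l)$ and $l+D_+(l)$. Moreover,
\[
\int_\R\Lambda_a(l)\,da=h(l),\qquad\E_+\sum_{n\ge0}\Lambda_a(\ell_n)\le1\quad\text{for every }a .
\]
\end{lemma}

\begin{proof}
As a function of the martingale $e^{-\ell_n}$, $V_a$ is concave and piecewise linear with one kink. This gives the first assertion. The integral identity follows from $\int(V_a(l)-V_a(l'))\,da=l'-l$. The expected sum telescopes, and $0\le V_a\le1$.
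\end{proof}

For $B\in(1,\infty]$ and $\bar v<1$, consider the condition
\begin{equation}\label{eq:H}
u<v\ \text{ on }[0,B]\cap\R,\qquad q\le\bar v\ \text{ on }[-m,m].
\end{equation}
Under \eqref{eq:H}, the constants below depend only on $m$ and $\bar v$. Since $v(l)=u(l-2m)<v(l-2m)$ for $2m\le l\le B$, we have $v\le\bar v$ on $[0,B]$. On this interval $g>0$, and its integral telescopes:
\begin{equation}\label{eq:budget}
\int_0^Bg(a)\,da\le2m\bar\varphi,\qquad\text{where }\ \bar\varphi=\frac1{2m}\int_{-m}^m\varphi(y)\,dy .
\end{equation}
Put $\lambda=\min\{1,\log(v/u)\}$ and $\chi=(v-u)^2/(v(1-v))$. On $[0,B]$,
\begin{equation}\label{eq:compare}
g=\int_u^v\frac{dx}{2\sqrt{x(1-x)}}\asymp\frac{v-u}{\sqrt v}\asymp\sqrt v\,\lambda,
\qquad h\le\chi\le Cg^2 .
\end{equation}
Here $h\le\chi$ follows from Jensen's inequality, because $e^\Delta$ has conditional mean $1+\chi$.

\begin{lemma}[Summability of Cubes]\label{lem:cubes}
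Under \eqref{eq:H}, every $l\in[1,B]$ satisfies
\begin{equation}\label{eq:local}
g(l)^3\le C\int_{l-1/2}^{l}\Lambda_a(l)g(a)\,da .
\end{equation}
Consequently, $\E_+\sum_ng(\ell_n)^3\mathbf 1\{1\le\ell_n\le B\}\le C$.
\end{lemma}

\begin{proof}
For $a\in[0,B]$, Lemma~\ref{lem:cross} and Taylor's formula give
\[
0>\log q(a+m)-\log q(a-m)\ge2m(\log q)'(a-m)-m .
\]
Thus $(\log v)'\le1/2$ on $[0,B]$. Lemma~\ref{lem:cross} also gives $(\log(v/u))'\le1$.

Let $0\le t\le\lambda(l)/2$. These two bounds imply $v(l-t)\ge e^{-1/4}v(l)$ and $\lambda(l-t)\ge\lambda(l)/2$. By \eqref{eq:compare}, $g(l-t)\ge cg(l)$. With $u,v,\lambda$ evaluated at $l$, we also have
\[
\Lambda_{l-t}(l)=e^{-t}-u-(1-v)e^{-t}=ve^{-t}-u\ge v(e^{-\lambda/2}-e^{-\lambda})\ge cv\lambda .
\]
Integrating over these $t$ bounds the integral in \eqref{eq:local} below by $cv\lambda^2g(l)\ge cg(l)^3$. For the last assertion, sum \eqref{eq:local} along the process and apply Tonelli's theorem, Lemma~\ref{lem:occ}, and \eqref{eq:budget}.
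\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}(a)]
Put $M_n=\max_{k\le n}|\ell_k|$. The claim is immediate on paths where $\ell_n$ has a finite limit, so suppose that $\Pp_+(\ell_n\to\infty)>0$. By Lemma~\ref{lem:cross}, $u-v$ has no zero on $[0,\infty)$. Replacing $\kappa$ by $1-\kappa$ only renames the reports. We may therefore assume \eqref{eq:H} with $B=\infty$.

Lemma~\ref{lem:cubes} and \eqref{eq:compare} show that $\sum_n\chi(\ell_n)^{3/2}<\infty$ almost surely on $\{\ell_n\to\infty\}$. Since $1+\chi\le e^\chi$, the process $\exp(\ell_n-\sum_{k<n}\chi(\ell_k))$ is a nonnegative supermartingale, and so is almost surely bounded. Together with \eqref{eq:ville}, this gives a finite random $K$ with
\[
M_n\le K+\sum_{k<n}\chi(\ell_k)\qquad\text{for all }n .
\]
Hardy's inequality \citep[Theorem 326]{HLP} states that nonnegative numbers $a_k$ satisfy $\sum_n(n^{-1}\sum_{k\le n}a_k)^{3/2}\le3^{3/2}\sum_na_n^{3/2}$. Hence $\sum_n(M_n/n)^{3/2}<\infty$. Finally, $M_n^{3/2}n^{-1/2}\le\sum_{k\ge n}(M_k/k)^{3/2}\to0$.
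\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}(b)]
Replacing $f(n)$ by $\max\{f(n),n^{1/4}\}$, we may assume that $f\to\infty$. For $j\ge0$, put $n_j=\min\{n:f(n)\ge2^j\}$ and $a_j=(8^j/n_j)^{1/2}$. Then
\[
\sum_ja_j\le\sum_j2^{3j/2}\sum_{n\ge n_j}n^{-3/2}\le C\sum_n(f(n)/n)^{3/2}<\infty .
\]
Choose a positive summable sequence $a_j'$ with $a_j'/a_j\to\infty$. Let $b_j$ be proportional to $\sum_i2^{-|i-j|}a_i'$, with $\sum_jb_j=1$. Then $b_j/a_j\to\infty$ and $b_{j+1}\ge b_j/2$. The tails $R_j=\sum_{i\ge j}b_i$ therefore satisfy $R_{j+1}\ge R_j/2$.

Let $G$ put mass $R_j^2-R_{j+1}^2$ at $\eps2^{-j}$. These masses sum to one, and the $j$th is at least $b_jR_j$. At $z_j=2^j/\eps$,
\[
|L_G'(z_j)|\ge e^{-1}\eps2^{-j}b_jR_j,\qquad
L_G(z_j)\le R_j^2\Big(1+\sum_{k\ge1}4^ke^{-2^k}\Big).
\]
Since $F_G'$ is increasing, $F_G(mz_j)\le mz_jF_G'(mz_j)\le C8^j/b_j^2$. For each fixed $k$ and all large $j$, it follows that
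\[
F_G(mz_{j+k})\le C\,32^k(a_j/b_j)^2n_j\le n_j .
\]
If $2^j\le f(n)<2^{j+1}$, then $n\ge n_j$, and so $F_G^{-1}(n)\ge mz_{j+k}\ge(m/\eps)2^{k-1}f(n)$. As $k$ is arbitrary, $F_G^{-1}(n)/f(n)\to\infty$. Theorem~\ref{thm:G} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:cubic}: Optimal Stopping Time for Posterior-Based Protocols}

We keep the notation of Appendix~\ref{app:test}. The main step is a one-sided bound that is uniform in $\kappa$.

\begin{lemma}\label{lem:onesided}
For every $\delta>0$ and $\bar v<1$, there is $K=K(m,\bar v,\delta)$ such that \eqref{eq:H} with $K<B<\infty$ implies
\[
\E_+[\tau_B]\ge\frac{(B-K)^3}{8m^2(\bar\varphi+\delta)^2}.
\]
\end{lemma}

\begin{proof}
Put $\tau=\tau_{B-1}\le\tau_B$. We may assume that $\E_+\tau<\infty$. For $\gamma\in(0,1)$, let $\mathcal R=\{l\in[1,B-1]:g(l)\le\gamma\}$.

\emph{Step 1: almost all the drift is collected in $\mathcal R$.}
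Both update maps are increasing, so a step from $l<1$ ends below $a_0=1-\log(1-\bar v)$. Hence $\Lambda_a(l)=0$ when $l<1$ and $a\ge a_0$. For $a\in[a_0,B-1]$, telescoping and \eqref{eq:ville} give
\[
\E_+\sum_{n<\tau}\Lambda_a(\ell_n)=1-\E_+V_a(\ell_\tau)\ge1-e^{a-B+1}-e^{1-B}.
\]
Integrating over $a$ yields $\E_+\sum_{n<\tau}h(\ell_n)\mathbf 1\{\ell_n\ge1\}\ge B-C$. Where $g>\gamma$, we have $h\le Cg^3/\gamma$. By Lemma~\ref{lem:cubes},
\begin{equation}\label{eq:first}
\E_+\sum_{n<\tau}h(\ell_n)\mathbf 1\{\ell_n\in\mathcal R\}\ge B-C/\gamma .
\end{equation}

\emph{Step 2: beliefs with small $v$.}
Fix $\zeta\in(0,1)$. Cauchy--Schwarz applied to the Gaussian likelihood ratio gives
\begin{equation}\label{eq:shift}
q(y)\le e^{(y-y')^2/(4m)}\sqrt{q(y')},
\end{equation}
and the same holds for $1-q$. If $v(l)<\zeta$ and $|a-l|\le1/2$, it follows that $\varphi(a-m)\le\beta:=C\zeta^{1/4}$. On $[0,B]$,
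\[
g(a)\mathbf 1\{\varphi(a-m)\le\beta\}\le\min\{\beta,\varphi(a-m)\}-\min\{\beta,\varphi(a+m)\},
\]
and the right side has integral at most $2m\beta$. By \eqref{eq:compare}, \eqref{eq:local}, and Lemma~\ref{lem:occ},
\begin{equation}\label{eq:small}
\E_+\sum_nh(\ell_n)^{3/2}\mathbf 1\{\ell_n\in\mathcal R,\ v(\ell_n)<\zeta\}\le C\zeta^{1/4}.
\end{equation}

\emph{Step 3: the remaining beliefs.}
Each of $q'$ and $q''$ has the form $\E[\kappa(y+X)P(X)]$ for a polynomial $P$ depending only on $m$. H\"older's inequality, applied to $\kappa$ and to $1-\kappa$, gives $|q'|,|q''|\le C(q(1-q))^{3/4}$. Therefore
\[
\varphi''=\frac{q''}{2\sqrt{q(1-q)}}-\frac{(1-2q)(q')^2}{4(q(1-q))^{3/2}}
\]
is bounded uniformly in $\kappa$, and so is $g''$. For $l\in\mathcal R$, Taylor's formula gives
\[
0\le g(l\pm\sqrt\gamma)\le\gamma\pm\sqrt\gamma\,g'(l)+C\gamma ,
\]
so $|g'(l)|\le C\sqrt\gamma$.

Now let $l\in\mathcal R$ with $v(l)\ge\zeta$. Below, $o(1)$ refers to $\gamma\to0$ with $m,\bar v,\zeta$ fixed, uniformly in $\kappa,B,l$. We have $v-u\le g\le\gamma$ and $\zeta\le v\le\bar v$. The integrals in \eqref{eq:kl} and \eqref{eq:compare} then give $h=(2+o(1))g^2$. Also $|D_\pm(l)|\le C_\zeta g(l)$ for small $\gamma$. The interval $[l+D_-,l+D_+]$ thus lies in $[0,B]$, and the bounds on $g'$ and $g''$ show that $g(a)=(1+o(1))g(l)$ on it. By Lemma~\ref{lem:occ},
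\[
h(l)^{3/2}=(\sqrt2+o(1))\int_0^B\Lambda_a(l)g(a)\,da .
\]
Sum this along the process, use Lemma~\ref{lem:occ} and \eqref{eq:budget}, and add \eqref{eq:small}. Choosing first $\zeta$ and then $\gamma$ small enough, we obtain
\begin{equation}\label{eq:second}
\E_+\sum_nh(\ell_n)^{3/2}\mathbf 1\{\ell_n\in\mathcal R\}\le2\sqrt2\,m(\bar\varphi+\delta).
\end{equation}

\emph{Step 4: conclusion.}
H\"older's inequality, \eqref{eq:first}, and \eqref{eq:second} give
\[
B-C/\gamma\le(\E_+\tau)^{1/3}\big(2\sqrt2\,m(\bar\varphi+\delta)\big)^{2/3}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound]
Suppose that $u-v$ vanishes somewhere in $[0,B]$. By Lemma~\ref{lem:cross}, the belief never reaches $B$, and \eqref{eq:ville} gives $\Pp_+(\tau_B=\infty)>0$. A zero in $[-B,0]$ is handled by reflection. After renaming the reports if necessary, we may thus assume that $u<v$ on $[-B,B]$.

The reflected rule has $1-q(-y)$ in place of $q(y)$. It also satisfies $u<v$ on $[-B,B]$, and its value of $\bar\varphi$ is $\pi/2-\bar\varphi$. By symmetry, assume that $\bar\varphi\le\pi/4$.

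Any rule with $\bar\varphi\le3\pi/8$ has $1-q\ge\cos^2(3\pi/8)$ at some point of $[-m,m]$. By \eqref{eq:shift} for $1-q$, it then has $q\le\bar v$ on $[-m,m]$, for some $\bar v<1$ depending only on $m$.

Fix $\delta\in(0,1/2)$. If $\bar\varphi\ge\pi/8$, apply Lemma~\ref{lem:onesided} to the rule and to its reflection, and use the convexity of $x\mapsto(x+\delta)^{-2}$. If $\bar\varphi<\pi/8$, apply it to the rule alone, and use $\frac12(\pi/8+\delta)^{-2}\ge(\pi/4+\delta)^{-2}$. In both cases,
\[
\E[\tau_B]=\tfrac12\E_+[\tau_B]+\tfrac12\E_-[\tau_B]\ge\frac{(B-K)^3}{8m^2(\pi/4+\delta)^2}.
\]
Here $K$ does not depend on $\kappa$. Let $B\to\infty$ and then $\delta\to0$, and note that $8m^2(\pi/4)^2=2\pi^2/\sigma^4$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix $\delta\in(0,\pi/4)$ and put $\omega=(\pi/4-\delta)/B$. Let $\psi(d)=\sin^2(\pi/4-m\omega d)$ until the angle reaches $\delta/2$. Beyond that point, continue $\psi$ exponentially with decay rate $\eps'=2m\omega\cot(\delta/2)$. Then $\log\psi$ is $\eps'$-Lipschitz and $\eps'=O_\delta(1/B)$, so the protocol is $\eps_B$-private for large $B$. It has asymptotic learning by Appendix~\ref{app:prelim}.

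We have $\kappa(y)=\frac12(1-\sin2\omega y)$ for $|y|\le(1+c_\delta)B$. Uniformly for $|y|\le B+m$, it follows that
\[
q(y)=\tfrac12\big(1-e^{-4m\omega^2}\sin2\omega y\big)+O(e^{-c_\delta B^2}).
\]
For $|l|\le B$ we have $\cos2\omega l\ge\sin2\delta$. Hence, uniformly on this interval,
\[
v-u\sim2m\omega\cos2\omega l,\qquad u(1-u)\sim\tfrac14\cos^22\omega l,\qquad h\sim8m^2\omega^2 .
\]
Optional stopping gives $(1-o(1))8m^2\omega^2\,\E_+[\tau_B\wedge n]\le B+2\eps'$ for every $n$. Thus
\[
\E[\tau_B]=\E_+[\tau_B]\le\frac{(1+o(1))B^3}{8m^2(\pi/4-\delta)^2}.
\]
Letting $\delta$ tend to zero sufficiently slowly with $B$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:sublinear}: Optimal Learning Rate under Metric Privacy}

We first bound the information in one private report.

\begin{lemma}[Extremal Private Kernels]\label{lem:extremal}
The maxima in \eqref{eq:IJ} exist and are positive. Every $\eps$-private kernel satisfies $\kl(u,v)\le\min\{I,Ju\}$.
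\end{lemma}

\begin{proof}
Both functions in \eqref{eq:IJ} are continuous and positive. As $t\to\pm\infty$, we have $v_t-u_t\to0$ while $|D_\pm|\le2\eps$, so $\kl(u_t,v_t)\to0$. Thus $I$ is attained, and the ratio defining $J$ tends to zero at $+\infty$. As $t\to-\infty$, Gaussian tail bounds give $u_t\sim ce^{\eps t}$ and $v_t=e^{2\eps}u_t+O(e^{-ct^2})$. Expanding the logarithms,
\[
\frac{\kl(u_t,v_t)}{u_t}=e^{2\eps}-1-2\eps+\tfrac12(e^{2\eps}-1)^2u_t+O(u_t^2).
\]
The ratio approaches its finite limit from above, so $J$ is also attained.

Now let $Q$ be $\eps$-private. Unless $Q\equiv0$ or $Q\equiv1$, we have $0<Q<1$ and $|Q'|\le\eps\min\{Q,1-Q\}$ almost everywhere. Since $H'=\eps\min\{H,1-H\}$, the function $w=H^{-1}\circ Q$ is $1$-Lipschitz. Choose $t$ with $u_t=u$. The difference $Q-Q_t$ has the sign of the nondecreasing function $w(s)+s-t$, and it has mean zero under $\Pp_+$. So it is nonpositive to the left of some $s_0$ and nonnegative to the right. Therefore
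\[
v-v_t=\E_+\big[(Q-Q_t)(s)\,(e^{-ms}-e^{-ms_0})\big]\le0 .
\]
If $u\le v$, this gives $\kl(u,v)\le\kl(u_t,v_t)\le\min\{I,Ju\}$.

If $u>v$, apply the same argument to $1-Q$. It gives $t$ with $u_t=1-u$ and $\kl(u,v)\le\kl(u_t,v_t)\le\min\{I,J(1-u)\}$. This suffices when $u\ge1/2$. When $u<1/2$, put $b=1-v_t<u$. By symmetry, $(u_{-t},v_{-t})=(b,u)$. Since $x(1-x)$ increases on $[b,u]$, \eqref{eq:kl} yields
\[
\kl(u_t,v_t)=\kl(u,b)\le\frac{(u-b)^2}{2b(1-b)}\le\frac ub\cdot\frac{(u-b)^2}{2u(1-u)}\le\frac ub\kl(b,u)\le Ju. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}(a)]
Under $\Pp_+$, $u$ is the conditional probability of an incorrect report. Sum the bound of Lemma~\ref{lem:extremal} over time, and average over the states using reflection. The negative part of $\theta\ell_n$ has mean at most $\E e^{-\theta\ell_n}=1$. Hence
\begin{equation}\label{eq:exchange}
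\E|\ell_n|-2\le\E[\theta\ell_n]\le J\sum_{k\le n}p_k .
\end{equation}
The right side is $o(n)$ when $p_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}(b)]
Put $\alpha_n=\min\{1,\sup_{k\ge n}((1+f(k))/k)^{1/4}\}$. Then $\alpha_n$ decreases to zero and $n\alpha_n^2/(1+f(n))\to\infty$. Give agent $n$ the flip function
\[
\psi_n(d)=(1-\alpha_n)\cdot\tfrac12e^{-\eps d}+\alpha_n\cdot\tfrac12e^{-\eps\max\{0,\,d-|\ell_{n-1}|/m\}}.
\]
Her kernel $Q$ is a mixture of two nonincreasing $\eps$-private kernels, so it is $\eps$-private. If $\ell_{n-1}\ge0$, the second of these equals $\frac12e^{-\eps s}$ for $s\ge0$. Consequently,
\[
v-u=\E_+[Q(s-2)-Q(s)]\ge\tfrac12\alpha_n(e^{2\eps}-1)\,\E_+[e^{-\eps s}\mathbf 1\{s\ge2\}]=c\alpha_n .
\]
Reflection preserves $v-u$, so the same bound holds if $\ell_{n-1}<0$. By \eqref{eq:kl}, $A_n\ge2c^2n\alpha_n^2$. Lemma~\ref{lem:drift} now gives $\ell_n\to\infty$ and $\ell_n/f(n)\to\infty$.

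The conditional error probability is at most $\alpha_n$ plus that of smooth randomized response at belief $\ell_{n-1}$. It tends to zero almost surely, so $p_n\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:tradeoff}: Exact Trade-off between Evidence and Incorrect Reports}

\begin{proof}[Proof of part (a)]
The first inequality is \eqref{eq:exchange}. For the second, it suffices to consider those $n$ with $\sum_{k\le n}p_k\le(\log n)/J$. Let $\mathcal A$ be the event that more than half of the first $n$ reports equal $+1$. By Markov's inequality, $\Pp_+(\mathcal A^c)$ and $\Pp_-(\mathcal A)$ are at most $4(\log n)/(Jn)$. The data-processing inequality gives
\[
\E_+\ell_n\ge\kl(\Pp_+(\mathcal A),\Pp_-(\mathcal A))\ge\Pp_+(\mathcal A)\log\frac1{\Pp_-(\mathcal A)}-\log2\ge(1-o(1))\log n .
\]
The same bound holds for $-\E_-\ell_n$. Averaging and applying \eqref{eq:exchange} proves the claim.
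\end{proof}

\begin{proof}[Proof of part (b)]
\emph{Step 1: the protocol.}
Let $t$ attain $J$, and put $\mu=\kl(u_t,v_t)=Ju_t$. Put $f(n)=\sum_{k\le n}r_k$. The assumptions give $r_n\ge1/n$ and $\log n\le f(n)=o(n)$. Define $T_0=0$ and, for $j\ge1$,
\[
T_j=\min\{i:f(i)\ge j^2\},\qquad w_j=f(T_j)-f(T_{j-1}),\qquad B_j=(j+2)^2 .
\]
Since $r_i\le1$, we have $j^2\le f(T_j)<j^2+1$. Hence $w_j\ge j$ and $w_j\sim2j$.

The protocol runs in stages. Stage $j$ contains \emph{idle} reports labeled $i=T_{j-1}+1,\ldots,T_j$ and one burst of \emph{active} reports.
\begin{itemize}
\item An idle report ignores the signal and by default equals the sign of the public belief.
\item Until a reversal has occurred in the stage, idle report $i$ is reversed with probability $r_i/(f(T_j)-f(i-1))$. This probability is one at $i=T_j$, so exactly one idle report is reversed. We call it the \emph{trigger}.
\item Immediately after the trigger, reports are active for as long as the belief $l$ satisfies $|l|<B_j$. An active report uses the kernel $Q_{t\sgn l}$. The remaining idle reports of the stage then follow.
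\end{itemize}
Each kernel is determined by the public history and is $\eps$-private. Idle reports do not move the belief.

Let $U_j$ be the label of the $j$th trigger, and let $S_k$ be the belief after $k$ active reports. The triggers are independent of the process $S$, and $\Pp_+(U_j=i)=r_i/w_j$ for $T_{j-1}<i\le T_j$. Put $N_0=0$ and $N_j=\inf\{k:|S_k|\ge B_j\}$. Burst $j$ has length $b_j=N_j-N_{j-1}$. Let $Z_j$ be its number of incorrect reports.

\emph{Step 2: the bursts.}
Let $\rho=\sqrt{u_tv_t}+\sqrt{(1-u_t)(1-v_t)}<1$. This number is unchanged when $t$ is replaced by $-t$. It is therefore the conditional mean of $e^{-(S_{k+1}-S_k)/2}$ at every active step, and
\begin{equation}\label{eq:chernoff}
\Pp_+(S_k\le x)\le e^{x/2}\rho^k .
\end{equation}
In particular, $S_k>0$ for all large $k$, almost surely. The active reports thus eventually agree with the i.i.d.\ sequence obtained by always applying $Q_t$ to the same signals and random coins. It follows that $S_k\sim\mu k$ and $N_j\sim j^2/\mu$. Because increments are bounded, $S_{N_j}-S_{N_{j-1}}\sim2j$, and $b_j\ge cj$ for large $j$.

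Consider the blocks $(k,k+b]$ of the i.i.d.\ sequence with $b\ge c'\sqrt k$, for a fixed $c'>0$. By Hoeffding's inequality and Borel--Cantelli, the frequency of $-1$ in these blocks almost surely converges to $u_t$ as $k\to\infty$, uniformly in $b$. Applied to the bursts, this gives $Z_j\sim u_tb_j$ and $\mu b_j\sim2j$. Hence
\begin{equation}\label{eq:burst}
(1+Z_j)/w_j\to u_t/\mu=1/J\qquad\text{a.s.}
\end{equation}

We also need an integrable bound. If $|x|\ge B$, then $e^{-x/2}\le e^{-B/2}(1+e^{-x})$. Since $\E_+e^{-S_{N_{j-1}}}\le1$, for $j\ge2$ we obtain
\[
\Pp_+(b_j>k)\le e^{B_j/2}\rho^k\,\E_+e^{-S_{N_{j-1}}/2}\le2e^{(B_j-B_{j-1})/2}\rho^k\le Ce^j\rho^k .
\]
The final bound also holds for $j=1$, by \eqref{eq:chernoff}. A union bound shows that $\sup_jb_j/j$ has an exponential tail. Thus $\sup_j(1+Z_j)/w_j$ is integrable.

\emph{Step 3: the learning rate.}
Stage $j$ occupies the times in $(T_{j-1}+N_{j-1},\,T_j+N_j]$. The stage $j(n)$ containing time $n$ is therefore a function of $S$ alone, and $j(n)\to\infty$. With $j=j(n)$, we have $\ell_n=S_k$ for some $k\in[N_{j-1},N_j]$, so $\ell_n\sim j^2$. Also
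\[
(j-1)^2\le f(n)\le f(T_j)+N_jr_{T_j}=(1+o(1))j^2 .
\]
Hence $\ell_n\sim f(n)$ almost surely.

\emph{Step 4: the error probability.}
Fix $\delta\in(0,1/2)$. Put $j^+=\min\{j:T_j\ge n\}$ and $j^-=\min\{j:T_j\ge n/2\}$, and let $\mathcal G_n=\{N_{j^+}\le\delta n\}$. Since $(j^+-1)^2\le f(n)=o(n)$, \eqref{eq:chernoff} gives
\[
\Pp_+(\mathcal G_n^c)\le e^{o(n)}\rho^{\lfloor\delta n\rfloor}=o(1/n).
\]
On $\mathcal G_n$ we have $j^-\le j(n)\le j^+$ and $N_{j(n)}\le\delta n$.

Condition on $S$ and write $j=j(n)$. The trigger occurs at time $U_j+N_{j-1}$, and active report $k\in(N_{j-1},N_j]$ occurs at time $U_j+k$. So at most $1+Z_j$ values of $U_j$ make report $n$ the trigger or an incorrect active report. On $\mathcal G_n$, each such value $i$ lies in $[(1-\delta)n,n]$, and $ir_i\le nr_n$ gives $r_i\le r_n/(1-\delta)$. These reports contribute at most
\[
\frac{r_n}{1-\delta}\,\E_+\Big[\frac{1+Z_{j(n)}}{w_{j(n)}}\Big]=\frac{(1+o(1))\,r_n}{(1-\delta)J}
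\]
to the error probability, by \eqref{eq:burst} and dominated convergence.

Any other incorrect report at time $n$ is an unreversed idle report at a negative belief. On $\mathcal G_n$ and for large $n$, this belief is at most $-B_{j^--1}=-(j^-+1)^2$. We have $(j^-)^2+1\ge f(T_{j^-})\ge\log(n/2)$. By \eqref{eq:ville}, this event has probability at most $2e^{-2j^-}/n=o(1/n)$.

Since $r_n\ge1/n$ and $\delta$ is arbitrary, $\Pp_+(x_n=-1)\le(1+o(1))r_n/J$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}: Optimal Stopping Time under Metric Privacy}

Consider an $\eps$-private protocol with $\E[\tau_B]<\infty$. Lemma~\ref{lem:extremal}, optional stopping, and \eqref{eq:ville} give
\[
I\,\E_+[\tau_B]\ge\E_+\ell_{\tau_B}\ge B-(2B+2\eps)e^{-B}.
\]
The same bound holds for $\E_-[\tau_B]$ by reflection.

Conversely, let $t$ attain $I$, and use the kernel $Q_{t\sgn l}$ at every belief $l$. Under $\Pp_+$, the drift equals $I$ when $l>0$ and is always nonnegative. The argument for \eqref{eq:chernoff} gives $\rho<1$ with $\sum_k\Pp_+(\ell_k\le0)\le1/(1-\rho)$. Optional stopping then yields
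\[
I\Big(\E_+[\tau_B\wedge n]-\frac1{1-\rho}\Big)\le\E_+\ell_{\tau_B\wedge n}\le B+2\eps .
\]
Letting $n\to\infty$ and arguing symmetrically under $\Pp_-$, we obtain $\E[\tau_B]\le B/I+O(1)$. Switching to smooth randomized response after $\tau_B$ leaves the stopping time unchanged, and it gives asymptotic learning by Appendix~\ref{app:prelim}. \qed

\end{document}
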